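# A short proof of ergodicity and uniform-in-time propagation of chaos for the non-convex Vlasov–Fokker–Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillin, Le Bris and Monmarché proved exponential convergence and uniform-in-time propagation of chaos for the Vlasov–Fokker–Planck equation with non-convex confinement and weak Lipschitz interaction. We give a short, self-contained proof of both theorems, with constants in closed form. One application of Girsanov's theorem replaces the reflection coupling, and no Lyapunov estimate for the particle system is needed. The proof also removes their growth condition on the local Lipschitz constant of the confining force, and replaces their exponential moment by a fourth moment.

## 1. Introduction

### Setting

Write $z=(x,v)\in\mathbb R^{2d}$ and $F*\mu(x)=\int F(x-y)\,\mu(dy\,dv)$. As in [1], a *solution* of the Vlasov–Fokker–Planck equation is the flow of laws $\nu_t=\mathrm{Law}(X_t,V_t)$ of a process satisfying

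$$dX_t=V_t\,dt,\qquad dV_t=-\big(V_t+\nabla U(X_t)+F*\nu_t(X_t)\big)dt+\sqrt2\,dB_t, \tag{1}$$

with $\mathbb E|X_t|$ locally bounded. The particle system $Z^i=(X^i,V^i)$, $1\le i\le N$, is

$$dX^i_t=V^i_t\,dt,\qquad dV^i_t=-\Big(V^i_t+\nabla U(X^i_t)+\frac1N\sum_jF(X^i_t-X^j_t)\Big)dt+\sqrt2\,dB^i_t, \tag{2}$$

with independent Brownian motions and initial law $\nu_0^{\otimes N}$. Let $\nu^{k,N}_t$ be the law of its first $k$ particles. The Wasserstein distance $\mathcal W_1$ uses the cost $\sum_i(|x_i-x_i'|+|v_i-v_i'|)$, and $\mathcal W_2$ uses the Euclidean norm.

We assume throughout:

**(U)** $U\in C^1$ is nonnegative, $\nabla U$ is locally Lipschitz, and for some $\lambda>0$ and $A\ge0$,
$$\tfrac12\,x\cdot\nabla U(x)\ge\lambda\big(U(x)+\tfrac14|x|^2\big)-A.$$

**(F)** $F(0)=0$, and $F$ is $L$-Lipschitz for some $L>0$. (In [1], $F=\nabla W$ with $W$ even.)

Put
$$H(z)=1+12U(x)+3|x+v|^2+3|v|^2,\qquad \gamma=\frac{\min(\lambda,1)}8,\qquad M_0=\frac{26(d+A)}\gamma .$$
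Fix any $M\ge M_0$, let $\ell$ be a Lipschitz constant of $\nabla U$ on $\{|x|\le6\sqrt M\}$, and put
$$K=8+\ell,\qquad \Lambda=e^{5MK^2},\qquad G=\Lambda+H,\qquad \|\sigma\|=\int G\,d|\sigma|$$
for signed measures $\sigma$. We use freely that $\gamma M\ge26$ and $\Lambda\ge234KM^2e^{2K}$.

### Results

**Theorem 1.** *Let $L\le\Lambda^{-3}$. Every initial law with $\nu_0(H)<\infty$ gives a unique solution. Any two such solutions satisfy*
$$\max\big\{\mathcal W_1(\nu_t,\nu_t'),\ \tfrac12\mathcal W_2^2(\nu_t,\nu_t')\big\}\le\|\nu_t-\nu'_t\|\le4\Lambda\big(\nu_0(H)+\nu_0'(H)\big)e^{-2t/\Lambda}.$$
*Exactly one of these solutions is stationary.*

**Theorem 2.** *Let $L\le\Lambda^{-3}$. Suppose that $\nabla U$ is globally $\ell$-Lipschitz and that $\nu_0(H^2)\le M^2$. Then for all $t\ge0$ and $1\le k\le N$,*
$$\max\big\{\mathcal W_1(\nu^{k,N}_t,\nu_t^{\otimes k}),\ \mathcal W_2^2(\nu^{k,N}_t,\nu_t^{\otimes k})\big\}\le\Lambda^3L\,\frac k{\sqrt N}\le\frac k{\sqrt N}.$$

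These contain Theorems 1.1 and 1.2 of [1], as we check in Section 6.

### Previous work

To my knowledge, the proof of Guillin, Le Bris and Monmarché [1] is the only earlier one covering both of their theorems under their hypotheses. It adapts the mixed reflection and synchronous coupling of Eberle, Guillin and Zimmer [2]. This requires a regularised coupling, a specially constructed concave distance profile, a system of parameter constraints and a three-region analysis. Propagation of chaos and the locally Lipschitz case need a second, exponential Lyapunov function. For the particle system, empirical averages of that function are also built into the distance.

Other approaches use different hypotheses. Bolley, Guillin and Malrieu [3] treat nearly quadratic confinement by synchronous coupling. Schuh [4] obtains dimension-free $\mathcal W_1$ rates by reflection coupling, assuming strong monotonicity at large distances and sufficient friction. The papers [5, 6, 7] use hypocoercivity and logarithmic Sobolev inequalities.

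### What is new

The main contribution is the proof. Beyond basic SDE theory, it uses only Itô's formula, Girsanov's theorem for bounded drifts, and Gronwall's lemma.

The main difficulty in Theorem 2 is that an unbounded Lyapunov weight multiplies the interaction error. Two elementary inequalities, (11) and (13), resolve it. The first moves the weight onto the independent copies, where the law of large numbers applies. The second shows that the error felt by a particle depends on its own displacement only through a truncated distance.

The hypotheses are also weaker than in [1]. Theorem 1 holds for every locally Lipschitz $\nabla U$ satisfying (U), with finite initial energy. Theorem 2 needs only a fourth moment. As in [1], the constants are crude, and no numerical improvement of the threshold is claimed.

Several ingredients are known ideas, and we prove them in the form needed:

- The Lyapunov function is of the standard kinetic type [8].
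- Steering by a change of measure follows Guillin and Wang [9].
- The weighted norm comes from Hairer and Mattingly's proof of Harris' theorem [10].
- Section 4 follows the total variation perturbation method developed for non-degenerate noise in [11, 12, 13].
- Section 5 uses a cost of the type in [14], Sznitman's synchronous coupling [15], and the principle of combining contraction with a finite-time error bound (see [16, 17]).

### Maximal coupling

The maximal coupling $(Y,Y')$ of two laws $\pi,\pi'$ puts $\pi\wedge\pi'$ on the diagonal and couples the remainders independently. It depends measurably on the two laws, and

$$\mathbb E\big[(G(Y)+G(Y'))\mathbf 1_{Y\ne Y'}\big]=\|\pi-\pi'\|=\pi(G)+\pi'(G)-2(\pi\wedge\pi')(G). \tag{3}$$

Since $G\ge1+|z|^2$, this gives the first inequality in Theorem 1.

## 2. Moments

Sections 2 and 3 use only the condition $L\le\gamma/8$, which is weaker than $L\le\Lambda^{-3}$.

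Call a measurable flow of probability measures $\mu=(\mu_t)$ *admissible* if $\mu_t(H)\le M$ for all $t$. The *frozen equation* is (1) with $F*\mu_t$ in place of $F*\nu_t$. Write $\mathcal L_t$ for its generator and $P^\mu_{s,t}(z)$ for its law at time $t$ when started from $z$ at time $s$.

**Lemma 3.** *If $\mu$ is admissible, the frozen equation does not explode, and*

$$P^\mu_{s,t}H\le M+e^{-2\gamma(t-s)}(H-M),\qquad P^\mu_{s,t}H^2\le3M^2+e^{-\gamma(t-s)}H^2. \tag{4}$$

*Every solution of (1) with $\nu_0(H)<\infty$ satisfies*

$$\nu_t(H)-M/2\le e^{-\gamma t}\big(\nu_0(H)-M/2\big). \tag{5}$$

*Proof.* We have $|z|^2\le H-1\le12U+8|z|^2$. Also $\nabla_vH=6x+12v$, so $|\nabla_vH|^2\le24H$. A direct computation gives
$$\mathcal L_tH=12d-6|v|^2-6x\cdot\nabla U-(F*\mu_t)\cdot\nabla_vH .$$
By (U), $6|v|^2+6x\cdot\nabla U\ge3\gamma(H-1)-12A$. With $m_t=\int|x|\,d\mu_t$, the interaction term is at most $5L\sqrt H(\sqrt H+m_t)\le\gamma(H+m_t^2)$. Hence
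$$\mathcal L_tH\le\gamma\big(M/2+m_t^2-2H\big),\qquad m_t^2\le\mu_t(H).$$

For admissible $\mu$ it follows that $\mathcal L_tH\le2\gamma(M-H)$, and
$$\mathcal L_tH^2\le4\gamma H(M-H)+48H\le\gamma(6MH-4H^2)\le\gamma(3M^2-H^2).$$
Itô's formula, stopped on the level sets of $H$, and Fatou's lemma give non-explosion and (4). Itô's formula applies with $U\in C^1$ because $X$ is $C^1$.

For a solution $\mu=\nu$, the same argument shows that $y(t)=e^{2\gamma t}(\nu_t(H)-M/2)$ is locally bounded and satisfies $y(t)\le y(0)+\gamma\int_0^ty$. Gronwall's lemma gives (5). ∎

In particular, for admissible $\mu$,

$$P^\mu_{s,t}G\le(P^\mu_{s,t}G^2)^{1/2}\le G+2M\le2G,\qquad \mu_t(G)\le2\Lambda. \tag{6}$$

## 3. The frozen dynamics

**Proposition 4.** *Let $\mu,\mu'$ be admissible, and put $P=P^\mu_{s,s+1}$.*

(a) $\displaystyle\|P^\mu_{s,t}(z)-P^{\mu'}_{s,t}(z)\|\le4L\sqrt{t-s}\;G(z)\sup_{s\le u\le t}\|\mu_u-\mu'_u\|$.

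(b) *If $\nabla U$ is globally $\ell$-Lipschitz, then* $\|P(z)-P(z')\|\le2K|z-z'|\,(G(z)+G(z'))$.

(c) $\|P(z)-P(z')\|\le(1-4/\Lambda)(G(z)+G(z'))$.

*Proof.* Let $Z'$ solve the frozen equation for $\mu'$ from $z'$. Let $Z$ solve the frozen equation for $\mu$ from $z$, with the same Brownian motion and an extra force $c_u\,du$ in the velocity. We take $c$ bounded and progressively measurable, with $\int_s^t|c_u|^2du\le a^2$ for a constant $a$. Set
$$D=\exp\Big(-\frac1{\sqrt2}\int_s^tc_u\cdot dB_u-\frac14\int_s^t|c_u|^2du\Big).$$
By Girsanov's theorem, $Z_t$ has law $P^\mu_{s,t}(z)$ under $D\,\mathbb P$. Both $D^2$ and $D^{-1}$ are exponential martingales multiplied by $\exp(\frac12\int|c|^2)$, so both have expectation at most $e^{a^2/2}$.

If $Z_t=Z'_t$ almost surely, then

$$\|P^\mu_{s,t}(z)-P^{\mu'}_{s,t}(z')\|\le2a\,(G(z)+G(z')). \tag{7}$$

Indeed, for $a\ge1$ this follows from (6). For $a\le1$, Cauchy–Schwarz and (6) bound the left side by
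$$\mathbb E\big[|D-1|\,G(Z_t')\big]\le(e^{a^2/2}-1)^{1/2}\,2G(z')\le2a\,G(z').$$

**(a)** Take $z'=z$ and $c_u=F*(\mu_u-\mu_u')(X'_u)$, so that $Z=Z'$. For every $x$,

$$|F*(\mu_u-\mu'_u)(x)|=\Big|\int\big(F(x-y)-F(x)\big)\,d(\mu_u-\mu_u')\Big|\le L\int|y|\,d|\mu_u-\mu_u'|. \tag{8}$$

Thus $|c_u|\le L\|\mu_u-\mu'_u\|$, and (7) applies.

**(b)** Take $\mu'=\mu$ and shift time so that $s=0$. The cubic
$$\phi(u)=(1-u)^2\big[(1+2u)(x-x')+u(v-v')\big]$$
has $(\phi,\dot\phi)(0)=z-z'$ and $(\phi,\dot\phi)(1)=0$. On $[0,1]$ we have $|\phi|\le|z-z'|$ and
$$|\ddot\phi+\dot\phi|=\big|(6u^2+6u-6)(x-x')+(3u^2+2u-3)(v-v')\big|\le7|z-z'|.$$
With $f_u=\nabla U+F*\mu_u$, choose
$$c_u=\ddot\phi(u)+\dot\phi(u)+f_u(X'_u+\phi(u))-f_u(X'_u).$$
Then $Z=Z'+(\phi,\dot\phi)$, so $Z_1=Z_1'$. Also $|c_u|\le(7+\ell+L)|z-z'|\le K|z-z'|$. Apply (7).

**(c)** Put $S=H(z)+H(z')$. Suppose first that $S\le4M$, so that $|z-z'|^2\le8M$. Use the force from (b), switched off at the first time $T$ at which $H(Z')$ reaches $9M$. Before $T$, both $X'$ and $X'+\phi$ lie in $\{|x|\le6\sqrt M\}$. We may therefore take $a^2=8MK^2$.

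Since $\mathcal L_uH\le2\gamma M$, we have $9M\,\mathbb P(T\le1)\le4M+2\gamma M$. Hence $\mathbb P(T>1)\ge\frac12$.

On $\{T>1\}$ we have $Z_1=Z_1'$. So $P(z)$ and $P(z')$ both dominate the measure $\mathbb E[(1\wedge D)\mathbf 1_{T>1};\,Z'_1\in\cdot\,]$. By Cauchy–Schwarz, its mass is at least
$$\frac{\mathbb P(T>1)^2}{1+\mathbb ED^{-1}}\ge\frac18e^{-4MK^2}\ge\frac{2M}\Lambda .$$

Now let $S$ be arbitrary, and put $\theta=1-e^{-2\gamma}\in[\gamma,1]$. By (3), (4) and $G\ge\Lambda$,
$$G(z)+G(z')-\|P(z)-P(z')\|\ge\theta(S-2M)+4M\,\mathbf 1_{S\le4M}\ge\frac\gamma2\max(S,4M).$$
The right side is at least $\gamma M+\gamma S/4\ge\frac4\Lambda(2\Lambda+S)=\frac4\Lambda(G(z)+G(z'))$. ∎

Integrating (c) against a maximal coupling gives, for probability measures with finite $G$-moment,

$$\|\pi P-\pi'P\|\le(1-4/\Lambda)\|\pi-\pi'\|. \tag{9}$$

## 4. Proof of Theorem 1

**Well-posedness.** In this paragraph only, enlarge $M$ so that $\nu_0(H)\le M$. The condition $L\le\gamma/8$ is unaffected. By (4), the map $\mu\mapsto(\nu_0P^\mu_{0,t})_t$ preserves admissibility. By (5), its admissible fixed points are exactly the solutions starting from $\nu_0$. By Proposition 4(a), it is a contraction for $\sup_t\|\cdot\|$ on intervals shorter than $(8\Lambda L)^{-2}$. Iterating over such intervals gives existence and uniqueness.

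**Convergence.** Put
$$\Delta_t=\|\nu_t-\nu_t'\|,\qquad h=\nu_0(H)+\nu_0'(H),\qquad t_0=\gamma^{-1}\log h.$$
By (5), both solutions are admissible from time $t_0$ on. Fix $s\ge t_0$ and let $\Delta^*=\sup_{s\le t\le s+1}\Delta_t$, which is finite. For $t\in[s,s+1]$,
$$\nu_t-\nu_t'=(\nu_s-\nu_s')P^\nu_{s,t}+\nu'_s\big(P^\nu_{s,t}-P^{\nu'}_{s,t}\big).$$
By (6), the first term has norm at most $2\Delta_s$. By Proposition 4(a), the second has norm at most $8\Lambda L\Delta^*\le\Delta^*/(2\Lambda)$. Hence $\Delta^*\le4\Delta_s$. At $t=s+1$ we can use (9) for the first term, and obtain
$$\Delta_{s+1}\le(1-4/\Lambda)\Delta_s+(2/\Lambda)\Delta_s\le e^{-2/\Lambda}\Delta_s .$$

It remains to bound $e^{2t/\Lambda}\Delta_t$ for $t\le t_0+1$. There, (5) gives
$$e^{2t/\Lambda}\Delta_t\le e^{\gamma t}\big(2\Lambda+M+he^{-\gamma t}\big)\le4\Lambda h .$$

**Stationary solution.** The set $\{\pi:\pi(H)\le M\}$ is complete for $\|\cdot\|$ and is preserved by the nonlinear flow. The one-step estimate above shows that the time-one map is a strict contraction of this set. It commutes with the flow, so its unique fixed point is stationary. The convergence estimate gives uniqueness among all laws with finite $H$-moment. ∎

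## 5. Proof of Theorem 2

By Lemma 3, the solution $\nu$ is admissible and $\nu_t(H^2)\le4M^2$ for all $t$. Write $P_{s,t}=P^\nu_{s,t}$. For a family $(a_i)$ indexed by the particles, write $\langle a\rangle=\frac1N\sum_ia_i$.

### The cost

Define
$$\rho(z,z')=\min(1,4K|z-z'|)\,\big(G(z)+G(z')\big).$$
With $\delta=|z-z'|$ and $r=|z''-z|$, we have

$$\rho(z,z')\ge\max\big\{2\delta,\ \tfrac12\delta^2,\ (1\wedge\delta)G(z')\big\}, \tag{10}$$

$$\rho(z'',z')\le\rho(z,z')+13Kr\,\big(G(z')+\delta+r\big). \tag{11}$$

Inequality (10) follows from $G(z)+G(z')\ge2+\delta^2/2$.

For (11), note that $\nabla H$ is $12K$-Lipschitz. So $0\le H(z-n)\le H(z)-n\cdot\nabla H(z)+6K$ for every unit vector $n$, which gives $|\nabla G|\le G$. In particular, $G(z)\le2G(z')$ when $4K\delta\le1$. The local Lipschitz constant of $\rho(\cdot,z')$ at $z$ is therefore at most
$$4K\cdot3G(z')+|\nabla G(z)|\le12KG(z')+G(z')+12K\delta\le13K(G(z')+\delta).$$
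Integrating along the segment from $z$ to $z''$ gives (11).

Let $w_t$ be the infimum of $\mathbb E\langle\rho(Z_t,\bar Z_t)\rangle$ over couplings of the particle system at time $t$ with a vector $(\bar Z^i_t)_i$ of law $\nu_t^{\otimes N}$. Then $w_0=0$. We bound $w_t$ in terms of $w_s$, where $s=\max(t-1,0)$.

### Step 1: a coupling at time $t$

Take a coupling $(Z^i_s,\bar Z^i_s)_i$ at time $s$ with finite cost $w$. If $s=0$, take the diagonal coupling. Put $\delta_i=|Z^i_s-\bar Z^i_s|$. By (10), $\mathbb E\langle\delta\rangle\le w/2$ and $\mathbb E\langle\delta^2\rangle\le2w$.

On $[s,t]$, run three systems with the same fresh Brownian motions $B^i$:

- $Z^i$ solves the particle system (2), starting from $Z^i_s$;
- $\tilde Z^i$ solves the frozen equation for $\nu$, starting from $Z^i_s$;
- $\bar Z^i$ solves the frozen equation for $\nu$, starting from $\bar Z^i_s$.

At each time $u$, the $\bar Z^i_u$ are independent with law $\nu_u$. The frozen drift is $K$-Lipschitz, so $|\tilde Z^i_u-\bar Z^i_u|\le e^K\delta_i$.

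Conditionally on the data at time $s$, the $\tilde Z^i_t$ are independent with laws $P_{s,t}(Z^i_s)$. Using independent extra randomness for each $i$, complete $\tilde Z_t^i$ to a maximal coupling $(\tilde Z^i_t,\hat Z^i)$ of $P_{s,t}(Z^i_s)$ and $P_{s,t}(\bar Z^i_s)$. The $\hat Z^i$ are conditionally independent, so $(\hat Z^i)_i$ has law $\nu_t^{\otimes N}$.

Parts (b) and (c) of Proposition 4 together give
$$\|P_{s,s+1}(z)-P_{s,s+1}(z')\|\le(1-4/\Lambda)\rho(z,z').$$
Hence, by (3),

$$\mathbb E\langle\rho(\tilde Z_t,\hat Z)\rangle\le(1-4/\Lambda)\,w. \tag{12}$$

If $t<1$, both sides of (12) are zero. Our coupling at time $t$ is $(Z^i_t,\hat Z^i)_i$.

### Step 2: the effect of the interaction

Define
$$g_u(x)=\frac1N\sum_jF(x-\bar X^j_u)-F*\nu_u(x),\qquad \zeta_u=\big|\langle H(\bar Z_u)\rangle-\nu_u(H)\big|,$$
and $\eta_i(u)=L^{-1}|g_u(\bar X^i_u)|+\zeta_u$.

Fix $i$. The $N$ variables $F(\bar X^i_u-\bar X^j_u)-F*\nu_u(\bar X^i_u)$ are orthogonal in $L^2$, because each one with $j\ne i$ is centred given all particles other than $j$. Each has second moment at most $2L^2M$. Also $\mathbb E\zeta_u^2\le4M^2/N$. Therefore
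$$\big(\mathbb E\,\eta_i(u)^2\big)^{1/2}\le3M/\sqrt N .$$

The function $g_u$ is $2L$-Lipschitz. By the computation in (8), it is also bounded by $L(2M+\zeta_u)$. Use the first fact when $|x-\bar X^i_u|\le1$ and the second otherwise:

$$|g_u(x)|\le L\eta_i(u)+2LM\big(1\wedge|x-\bar X^i_u|\big). \tag{13}$$

Let $r_i(u)=|Z^i_u-\tilde Z^i_u|$ and $p_i=\langle\delta\rangle+(1\wedge\delta_i)$. The interaction forces acting on $Z^i$ and $\tilde Z^i$ differ by
$$\frac1N\sum_j\big[F(X^i_u-X^j_u)-F(\tilde X^i_u-\bar X^j_u)\big]+g_u(\tilde X^i_u).$$
The first term has norm at most $L(r_i+\langle r\rangle+e^K\langle\delta\rangle)$, and (13) bounds the second. The noises cancel, so for almost every $u$,
$$\dot r_i\le(3+\ell)r_i+\langle r\rangle+L\big(2Me^Kp_i+\eta_i\big).$$
Add to this inequality its average over $i$, and use $\langle p\rangle\le2p_i$:
$$\frac d{du}\big(r_i+\langle r\rangle\big)\le K\big(r_i+\langle r\rangle\big)+L\big(6Me^Kp_i+\eta_i+\langle\eta\rangle\big).$$

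Put $\varepsilon=6Me^{2K}L\le1$ and $\xi_i=\frac1{6M}\int_s^t(\eta_i+\langle\eta\rangle)\,du$. Since every $r_i(s)=0$, Gronwall's lemma gives

$$r_i(t)\le\varepsilon q_i,\qquad\text{where } q_i=p_i+\xi_i\ \text{ and }\ \mathbb E\,\xi_i^2\le1/N. \tag{14}$$

### Step 3: the recursion

Let $\hat\delta_i=|\tilde Z^i_t-\hat Z^i|$. By (11), (12) and (14),

$$w_t\le(1-4/\Lambda)w+13K\varepsilon\;\mathbb E\big\langle \hat\delta^2+2q^2+\xi\,G(\hat Z)+p\,G(\hat Z)\big\rangle . \tag{15}$$

By (10), (12), (14) and Cauchy–Schwarz,
$$\mathbb E\langle\hat\delta^2\rangle\le2w,\qquad \mathbb E\langle q^2\rangle\le8\,\mathbb E\langle\delta^2\rangle+\frac2N\le16w+\frac2N,\qquad \mathbb E\langle\xi\,G(\hat Z)\rangle\le\frac{2\Lambda}{\sqrt N}.$$

For the last term, condition on the data at time $s$, which determine $p_i$. By (6), $\mathbb E\langle p\,G(\hat Z)\rangle\le2\,\mathbb E\langle p\,G(\bar Z_s)\rangle$. Since $\langle G(\bar Z_s)\rangle\le2\Lambda+\zeta_s$, inequality (10) gives
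$$\mathbb E\langle p\,G(\bar Z_s)\rangle\le w+2\Lambda\,\mathbb E\langle\delta\rangle+\tfrac12\mathbb E\big[\langle\delta^2\rangle+\zeta_s^2\big]\le(\Lambda+2)w+\frac{2M^2}N .$$

The expectation in (15) is therefore at most $3\Lambda(w+N^{-1/2})$. Moreover,
$$13K\varepsilon\cdot3\Lambda=234KMe^{2K}\Lambda L\le\Lambda^2L\le1/\Lambda.$$
Taking the infimum over couplings at time $s$, we obtain
$$w_t\le(1-3/\Lambda)\,w_s+\Lambda^2L/\sqrt N .$$
By induction on $\lceil t\rceil$, we conclude that $w_t\le\Lambda^3L/(3\sqrt N)$ for all $t\ge0$.

Both $N$-particle laws are exchangeable. Relabelling any coupling by an independent uniform permutation thus preserves its marginals and gives every pair the same expected cost. Keeping the first $k$ pairs and using (10), we get
$$\mathcal W_1(\nu^{k,N}_t,\nu_t^{\otimes k})\le kw_t,\qquad \mathcal W_2^2(\nu^{k,N}_t,\nu_t^{\otimes k})\le2kw_t .$$
This proves Theorem 2. ∎

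## 6. Recovering the statements of [1]

The hypotheses of [1] imply (U) and (F). It remains to check the initial moments and read off the constants.

**Theorem 1.1 of [1].** If $\nabla U$ is globally $\ell$-Lipschitz, then

$$H(z)\le H(z)+H(-z)\le2H(0)+12K|z|^2. \tag{16}$$

So the finite second moment assumed in [1] gives $\nu_0(H)<\infty$.

In the locally Lipschitz case, [1] assumes a Gaussian initial moment and
$$|\nabla U(x)-\nabla U(y)|\le\big(L_U+\psi(x)+\psi(y)\big)|x-y|,\qquad 0\le\psi(x)\le L_\psi\sqrt{\lambda|x|^2+24U(x)},$$
with $L_\psi$ small. Put $R=(1+|x|^2+U)^{1/2}$. Taking $y=0$ gives $|\nabla U|\le C(1+|x|)R$, and hence $|\nabla R|\le C'(1+|x|)$. Thus $H=O(1+|z|^4)$, and again $\nu_0(H)<\infty$. Smallness of $L_\psi$ is not needed.

In both cases, apply Theorem 1 with $M=M_0$, and let $h=\nu_0(H)+\nu_0'(H)$. In the notation of [1], we obtain
$$c^W=\Lambda^{-3},\qquad\tau=1/\Lambda,\qquad C_1=4\Lambda h,\qquad C_2=\sqrt{8\Lambda h}.$$
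The threshold $c^W$ and the rate $\tau$ do not depend on the initial laws.

**Theorem 1.2 of [1].** Here $\nabla U$ is globally $\ell$-Lipschitz, so $K=8+\ell$ does not depend on $M$. Constants $\tilde a$ and $\tilde{\mathcal C}^0$ are fixed in advance, and $\int e^{\tilde a(|x|+|v|)}d\nu_0\le\tilde{\mathcal C}^0$. Then $\int|z|^4d\nu_0\le24\,\tilde{\mathcal C}^0/\tilde a^4$. By (16), Theorem 2 applies with
$$M=\max\Big\{M_0,\ 2H(0)+60K\tilde a^{-2}\sqrt{\tilde{\mathcal C}^0}\Big\}.$$
It gives $c^W=\Lambda^{-3}$ and $B_1=B_2=1$.
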